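\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bL}{\beta_{\rm L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\prf}[1]{\smallskip\noindent{\em #1.}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Breathers with prescribed voltage profiles in Josephson ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which dc voltage profiles can be carried by discrete breathers in a
uniformly biased ladder of Josephson junctions. Kirchhoff's law and a positive
power input are necessary. We prove that, for every anisotropy and inductance,
any localized profile obeying these two conditions is approximated arbitrarily
well, up to scale, by an attracting breather at high voltage and weak damping.
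We also construct attracting breathers of every width whose horizontal
junctions share the vertical voltage in any unequal rational ratio, and find
the asymptotically exact damping threshold for their existence.
\end{abstract}

\maketitle

Discrete breathers (DBs) are time-periodic, spatially localized motions of
translationally invariant nonlinear lattices \cite{aubry,review}. The standard
existence proof continues them from a limit of uncoupled oscillators, both in
conservative \cite{ma} and in dissipative systems \cite{ms}. In the dissipative
case a DB can be an attractor sustained by a force that is the same at all sites.

Whirling DBs were predicted for Josephson ladders \cite{floria,fs,mto} and were
observed by Tr\'{\i}as {\em et al.}\ \cite{trias} and Binder {\em et al.}\
\cite{binder}. In the states classified since then \cite{diversity,tmbo,miro}, a
block of vertical junctions whirls at a common voltage. At each edge of the
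block this voltage is carried by one horizontal junction or shared equally by
two. From the limit of vanishing anisotropy, Ref.~\cite{binder} conjectured
that it can be shared in the ratio $1:(k-1)$ for every positive integer $k$, and
identified the cases $k=1,2$. Unequal sharing was later noted in
Ref.~\cite{tmbo}, and it was measured in aperiodic states near a cavity
resonance \cite{fistul}. We know of no existence or stability proof for
$k\ge3$, and of no description of the voltage profiles that are possible.

In this work we prove the conjecture and show that these states belong to a much
larger family. The profiles of attracting DBs are dense, up to scale, among all
profiles allowed by Kirchhoff's law and the power balance. No weak coupling is
assumed.

We use the model of Ref.~\cite{binder} on an infinite ladder. Cell $l$ is
bounded by the vertical junctions $v_l,v_{l+1}$ and the horizontal junctions
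$h_l,\tilde h_l$. Junction $e$ has phase $\varphi_e$ and weight $m_e$, equal to
$1$ for vertical and $\eta$ for horizontal junctions. The scalar product of
$\ell^2$ is $(x,y)=\sum_e m_ex_ey_e$, while $x\cdot y=\sum_ex_ey_e$. The vector
$\chi$ equals $1$ on vertical and $0$ on horizontal junctions. The equations of
motion are
\begin{gather}
\ddot\varphi+\alpha\dot\varphi+\sin\varphi+K\varphi=\gamma\chi ,\label{eom}\\
K=\bL^{-1}m^{-1}B^{T}B,\qquad
(B\varphi)_l=\varphi^h_l-\tilde\varphi^h_l+\varphi^v_{l+1}-\varphi^v_l .\nonumber
\end{gather}
Here $\alpha>0$ is the damping and $0<\gamma<1$ is the bias. The anisotropy
$\eta>0$ and the inductance $\bL>0$ are arbitrary and fixed throughout. The
operator $K$ is bounded, self-adjoint and nonnegative, and $K\chi=0$.

A DB of frequency $\omega=2\pi/T$ is a solution with
$\varphi-\chi\arcsin\gamma\in C^2(\mathbb R,\ell^2)$ and
$\varphi(t+T)=\varphi(t)+2\pi n$. The {\em winding vector} $n\neq0$ has integer
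entries and finite support, and the dc voltages are $\omega n_e$. We call the DB
{\em attracting} if it is orbitally exponentially stable against all small
$\ell^2$ perturbations of phases and velocities. We call $n$ {\em realizable} if
for every sufficiently large $\omega$ there is $\alpha_0>0$ such that, for all
$0<\alpha<\alpha_0$, an attracting and exponentially localized DB with these
$n,\omega$ exists at a bias
\begin{equation}
\gamma=\alpha\omega\left[\frac{(n,n)}{(n,\chi)}+O(\omega^{-2})\right].\label{ohm}
\end{equation}
Let $\mathcal C$ be the cone of finitely supported real vectors $V$ with $BV=0$
and $(V,\chi)>0$.

\stm{Theorem 1} {\em The winding vector of every DB lies in $\mathcal C$.
Conversely, for every $V\in\mathcal C$ and $\Delta>0$ there is a realizable $n$
with $\bigl\|\,n/\|n\|-V/\|V\|\,\bigr\|<\Delta$.}
\medskip

For example, the vertical voltages may approximate any finite sequence with
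positive sum, since $V^h_l=V^v_l-V^v_{l+1}$, $\tilde V^h_l=0$ completes it to an
element of $\mathcal C$. In particular, some vertical junctions of an attracting
DB can whirl {\em against} the bias.

For the conjectured states we obtain the exact winding vector and a threshold.
Let $M\ge1$, and let $p,p'$ be coprime positive integers with $q=p+p'\ge3$. Put
\begin{equation}
n^v_1=\dots=n^v_M=q,\qquad n^h_M=-n^h_0=p,\qquad
\tilde n^h_0=-\tilde n^h_M=p',\label{frac}
\end{equation}
with all other entries zero, and define
\begin{equation}
\alpha_c=\frac{q\,c}{\eta\,|p-p'|}\;\omega^{-2q-1},\qquad
c=\frac{8}{\bL\,pp'\,(2p)^{2p'}(2p')^{2p}} .\label{ac}
\end{equation}

\stm{Theorem 2} {\em Every vector (\ref{frac}) is realizable. More precisely,
for each $0<\Delta<1$ and all sufficiently large $\omega$:

(a) If $\alpha\ge(1+\Delta)\alpha_c$, no DB with these $n,\omega$ exists at any
bias.

(b) If $0<\alpha\le(1-\Delta)\alpha_c$, an exponentially localized DB exists at
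a bias (\ref{ohm}).

(c) This DB can be chosen attracting in the whole range (b), unless $M$ and $q$
are both odd and $q\ge M+2$. In that case it can be chosen attracting for
$\alpha\le c_0\,\omega^{-2(q-M-2)}\alpha_c$, with $c_0>0$ independent of
$\omega$.}
\medskip

The states of Ref.~\cite{binder} are $M=1$, $p=1$, $q=k$. The two shares can be
exchanged at either edge, because
$(\varphi^h_l,\tilde\varphi^h_l)\to(-\tilde\varphi^h_l,-\varphi^h_l)$ in a single
cell is a symmetry of (\ref{eom}).

The proofs use an effective potential for the relative phases, an idea due to
Aubry \cite{aubry} and to Ahn, MacKay and Sepulchre \cite{ams}. Interactions
across resting sites were computed at weak coupling in Ref.~\cite{ps}, and
power-law damping thresholds are known for subharmonics of a single forced
oscillator \cite{gentile}. Our stability argument follows the ideas of Krein's
theory \cite{ys} and of the relation between action and multipliers \cite{bt}.
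The main new step is a choice of $n$ for which every relative phase is locked by
one resonance between two junctions, with a coefficient known in closed form.

We begin with the necessary conditions. For a DB all terms of (\ref{eom}) other
than $K\varphi$ are periodic. Hence $Kn=0$, and so $Bn=0$. The scalar product of
(\ref{eom}) with $\dot\varphi$, integrated over a period, gives
$2\pi\gamma(n,\chi)=\alpha\int_0^T\|\dot\varphi\|^2dt>0$. Thus $n\in\mathcal C$.

Now fix an integer vector $n\in\mathcal C$. Let $R$ be its support and $P$ the
projector on the junctions outside $R$. Put
\[
\eps=\omega^{-2},\qquad d=\alpha\omega,\qquad a=\eps d,\qquad s=\omega t ,
\]
and write $\varphi=ns+\theta+u(s)$, where $u$ is $2\pi$-periodic with mean
$\av u=0$. Let $\Pi$ remove the mean, and let
$\Lambda_a=-(\partial_s^2+a\partial_s)^{-1}$ on functions of zero mean, with
$\Lambda=\Lambda_0$. Equation (\ref{eom}) splits into
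\begin{gather}
u=\eps\Lambda_a\Pi\,[\sin(ns+\theta+u)+Ku],\label{fast}\\
K\theta+P\sin\theta+F=\gamma\chi-dn,\qquad
F=\av{\sin(ns+\theta+u)-\sin(ns+\theta)} .\label{mean}
\end{gather}

Let $X$ be the space of vectors $x$ with $\ee^{\mu|l|}x\in\ell^2$, for a small
$\mu>0$. The source $\Pi\sin(ns+\theta)$ is supported in $R$. Therefore
(\ref{fast}) is a contraction on the unit ball of continuous $X$-valued
functions, uniformly for small complex $\eps$, for $|a|\le1/2$, and for
$\theta\in\ell^\infty$ with $|{\rm Im}\,\theta_e|\le1$. Its solution $u$, and
with it $F$, is analytic in $(\theta,\eps,a)$ and is $O(\eps)$ in $X$. Constants
in our estimates may depend on $n,\eta,\bL$. The estimates hold on complex
neighborhoods, so they may be differentiated with respect to the phases.

At $a=0$, Eq.~(\ref{fast}) says that $u$ is a critical point of
\begin{equation}
W=\Bigl\langle-\frac{(u',u')}{2\eps}+\frac{(u,Ku)}2+
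\sum_em_e[\cos(n_es+\theta_e)-\cos(n_es+\theta_e+u_e)]\Bigr\rangle .\label{W}
\end{equation}
The critical value $W(\theta,\eps)$ is analytic and $O(\eps)$, and its gradient
in $\theta$ is $F$. Expand it in harmonics $\ee^{\ii\kappa\cdot\theta}$,
$\kappa\in\mathbb Z^R$, with coefficients depending on $\eps$ and $P\theta$. A
time shift moves $\theta$ along $n$ and leaves $W$ unchanged, so only harmonics
with $\kappa\cdot n=0$ occur.

Call two junctions neighbors if they bound a common cell. Let $D(\kappa)$ be the
diameter of the support of $\kappa$ in the resulting graph, and put
\[
|\kappa|=\sum_e|\kappa_e|,\qquad \nu(\kappa)=|\kappa|+D(\kappa)-1 .
\]
A nonzero harmonic involves at least two junctions, so $\nu(\kappa)\ge|\kappa|$.

\stm{Lemma 1} {\em A harmonic $\kappa\ne0$ does not occur in $W$ below order
$\eps^{\nu(\kappa)}$. If it is supported on two junctions $e,f$ at distance $D$,
then at this order $\pm\kappa$ contribute
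$c_\kappa\eps^{\nu(\kappa)}\cos\kappa\cdot\theta$, with
\begin{equation}
c_\kappa=\frac{8\,(-1)^{D}\,\bL^{-D}\,B_{le}B_{l'f}}
{\kappa_e\kappa_f\,(\kappa_en_e)^{2D-2}\,(2n_e)^{2|\kappa_e|}(2n_f)^{2|\kappa_f|}}
\neq0 .\label{ck}
\end{equation}
Here $l,l'$ are the first and last cells on the shortest path from $e$ to $f$.}

\prf{Proof} In $\eps W$ replace $\eps K$ by $\zeta K$, replace
$\eps\ee^{\pm\ii\theta_e}$ by $z_e^\pm$ for $e\in R$, and replace the factor
$\eps$ of the remaining cosines by $\xi$. The same contraction gives a critical
value $G$ that is analytic near zero in the independent variables $z,\zeta,\xi$.
By stationarity,
$\partial G/\partial z_e^\pm=-\frac12m_e\av{\ee^{\pm\ii(n_es+u_e)}}$. The
derivative $\partial u/\partial z_f^\pm$ solves a linear equation with a source
at $f$, in which only $\zeta K$ connects different junctions. By the Neumann
series, its component at $e$ is divisible by $\zeta^{{\rm dist}(e,f)}$. Hence so
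is every monomial of $G$ containing variables of both $e$ and $f$. A monomial
contributing to $\kappa$ therefore has degree at least $D(\kappa)$ in $\zeta$,
and it has degree at least $|\kappa|$ in $z$. This proves the first statement.

For a pair, the lowest monomial contains only $\zeta$, one variable $z_e^\pm$
and one variable $z_f^\pm$. Set all other variables to zero. The equations of
the other junctions are then linear. Eliminating them turns the quadratic part
of the functional into $-\frac12\av{(u,\Gamma^{-1}u)}$, where $\Gamma$ is the
$\{e,f\}$ block of $\sum_{j\ge0}\zeta^j\Lambda^{j+1}K^j$. The only term that
couples $e$ and $f$ is thus
\begin{equation}
\zeta^D\,m_e(K^D)_{ef}\,\av{u_e\Lambda^{D-1}u_f}+O(\zeta^{D+1}).\label{cross}
\end{equation}
The shortest path is unique and its interior junctions are vertical. Each of
them enters its two cells with opposite signs, so
$m_e(K^D)_{ef}=(-1)^{D-1}\bL^{-D}B_{le}B_{l'f}$.

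Without (\ref{cross}), $G$ would have no mixed monomials. By stationarity, its
mixed part at order $\zeta^D$ is (\ref{cross}) evaluated on the solutions for
$\zeta=0$. Substitution shows that these are
\[
u_e=\pm2\ii\ln\Bigl(1-\frac{z_e^\pm\ee^{\pm\ii n_es}}{4n_e^2}\Bigr),
\]
and likewise for $f$. The required term of $u_e$ is
$(2/\ii\kappa_e)(\eps/4n_e^2)^{|\kappa_e|}\ee^{\ii\kappa_e(n_es+\theta_e)}$.
On the matching term of $u_f$, $\Lambda$ acts as $(\kappa_en_e)^{-2}$.
Multiplying and adding the complex conjugate gives (\ref{ck}). \eop

Next we reduce (\ref{mean}) to finitely many equations. The operator
$K+P\ge0$ differs from $K+1$ by an operator of finite rank. Its kernel is
\[
E=\{y:\ By=0,\ Py=0\},
\]
which contains $n$, and it is boundedly invertible on $E^\perp$. This remains
true in $X$ for small $\mu$, since conjugation by the weight changes $K$ and the
projector on $E$ by $O(\mu)$. Write $\theta=\chi\arcsin\gamma+y+x$ with $y\in E$
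and $x\in E^\perp\cap X$. By the implicit function theorem, the $E^\perp$
component of (\ref{mean}) determines an analytic $x=O(|\eps|+|d|+|\gamma|)$,
uniformly in $y$. At $d=\gamma=0$ define
\[
U(y)=\tfrac12(x,Kx)+\sum_{e\notin R}m_e(1-\cos x_e)+W(y+x).
\]
The right side is stationary in $x$. Hence, for every direction $y'\in E$,
\begin{equation}
\partial_{y'}U(y)=(\partial_{y'}W)(y+x),\qquad x=O(\eps).\label{env}
\end{equation}
Only harmonics with $\kappa\cdot y'\ne0$ contribute to this derivative. Since
$F$ is analytic and vanishes at $\eps=0$, the $E$ component of (\ref{mean}) is
\begin{equation}
\partial_{y'}U(y)=(y',\gamma\chi-dn)+O\bigl(\eps(|d|+|\gamma|)\bigr),
\qquad y'\in E.\label{red}
\end{equation}
For $y'=n$ the left side vanishes, and solving for $\gamma$ gives (\ref{ohm}).
With this $\gamma$, it remains to solve (\ref{red}) for $y,y'$ in a fixed
complement $E'$ of $n$ in $E$. Every real solution gives a DB, which is
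exponentially localized because $u$ and $x$ lie in $X$.

\stm{Lemma 2} {\em There is a constant $C$ such that, for small $\eps,d>0$, this
DB is attracting whenever the Hessian of $U$ at $y$ exceeds $C\eps d$ on $E'$.}

\prf{Proof} Write a linear perturbation as $\ee^{-\alpha t/2}\psi$. Then
\[
\ddot\psi+A\psi=0,\qquad A(t)=K+\cos\varphi(t)-\alpha^2/4 .
\]
Let $I(\psi)=\int_0^T[(\dot\psi,\dot\psi)-(\psi,A\psi)]\,dt$. For
$\omega^2>4\sup\|A\|$, Fourier expansion shows that $I$ is coercive on periodic
functions of zero mean and on antiperiodic functions. The latter include all
functions vanishing at both ends.

For $x\in\ell^2$ let $w_x$ minimize $I(x+w)$ over periodic $w$ of zero mean, and
put $H(x)=-I(x+w_x)/T$. In the variable $s$ we have
$w_x=\eps\Lambda\Pi A(x+w_x)$, so $w_x=O(\eps)\|x\|$. Since $\alpha^2=\eps d^2$,
the form $H$ is analytic in $(\eps,d)$ at fixed $y$. At $\eps=0$ it is the form
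of $K+P\cos\theta$, which annihilates $E$ and is uniformly positive on
$E^\perp$. At $d=0$ it is the form of the $\theta$-derivative of the left side
of (\ref{mean}). Its Schur complement on $E$ therefore vanishes at $\eps=0$ and
equals the Hessian of $U$ at $d=0$, so it differs from that Hessian by
$O(\eps d)$. Under the hypothesis, $H$ is thus uniformly positive on the
hyperplane $E^\perp\oplus E'$.

Let $Z$ be the space of solutions $\psi$, and let $S\psi(t)=\psi(t+T)$. The
Wronskian $[\psi_1,\psi_2]=(\dot\psi_1,\psi_2)-(\psi_1,\dot\psi_2)$ is constant
in time. Hence $S$ preserves it, and also the form $Q(\psi)=[\psi,S\psi]$. By
coercivity, $\psi(0)$ and $\psi(T)$ are equivalent coordinates on $Z$. We can
thus split $\psi=\psi_++\psi_-$ uniquely into solutions with
$\psi_\pm(T)=\pm\psi_\pm(0)$. Integration by parts gives
\[
Q(\psi)=I(\psi_-)-I(\psi_+),
\]
where the cross terms cancel because $[\psi_+,\psi_-]$ is the same at $0$ and
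$T$. The first term is coercive. The solution $\psi_+$ minimizes $I$ for its end
values, so $-I(\psi_+)\ge TH(x)$, where $x$ is the unique vector with
$x+w_x(0)=\psi_+(0)$. Hence $Q$ is uniformly positive on a closed hyperplane
$Z_1\subset Z$.

The solution $\psi_0=\ee^{\alpha t/2}\dot\varphi$ obeys
$S\psi_0=\ee^{\alpha T/2}\psi_0$. Thus $Q(\psi_0)=0$ and
$Z=Z_1\oplus\mathbb R\psi_0$. The hyperplane $Z_0=\{\psi:[\psi,\psi_0]=0\}$ is
invariant and contains $\psi_0$. On $Z_0$, adding a multiple of $\psi_0$ does
not change $Q$. Choosing representatives in $Z_1$, we see that $\sqrt Q$ is an
equivalent norm on $Z_0/\mathbb R\psi_0$, in which $S$ is an isometry. On
$Z/Z_0$ the map $S$ multiplies by $\ee^{-\alpha T/2}$. So $S$ has spectral
radius $1$ on $Z/\mathbb R\psi_0$. The derivative of the Poincar\'e map of the
DB, taken modulo the shift by $2\pi n$, therefore has spectral radius
$\ee^{-\alpha T/2}<1$. This smooth map is a local contraction in an equivalent
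norm. \eop

In particular, $n$ is realizable if $U$ has a nondegenerate local minimum on
$E'$ for every small $\eps>0$. Indeed, the minimum continues to a solution of
(\ref{red}) for small $d$, and Lemma~2 applies to it.

We now construct such vectors $n$ near a given direction $V\in\mathcal C$. Let
$R$ consist of the junctions of the cells $0,\dots,L$ other than $v_0$ and
$v_{L+1}$. Choose $L\ge1$ and the origin so that $R$ contains the support of
$V$. Then $|R|=3L+2$ and $\dim E=2L+1$, so $2L$ relative phases must be locked.

\stm{Lemma 3} {\em After an arbitrarily small change of $V$ in $E$, all its
entries on $R$ are nonzero, and there are $b>0$ and pairs $(e_j,f_j)$ in $R$,
$j=1,\dots,2L$, with the following property. For every $V'\in E$ near $V$ there
are vectors $y^j\in E$ such that
\begin{gather}
y^j_{e_j}=\sgn V'_{e_j},\qquad y^j_{f_j}=-\sgn V'_{f_j},\qquad
|y^j_g|\le1-b\quad(g\ne e_j,f_j),\label{y1}\\
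y^j_{e_i}/V'_{e_i}=y^j_{f_i}/V'_{f_i}\qquad(i<j).\label{y2}
\end{gather}}

\prf{Proof} Suppose that $w_1,w_2,w_3$ are nonzero and that none of their moduli
is the sum of the other two. Then $\sum w_i\tau_i=0$ has a solution with one
$\tau_i$ equal to $1$, one equal to $-1$, and the third of modulus less than
$1$. If one modulus exceeds the sum of the others, give the values $\pm1$ to
those others. Otherwise give them to two $w_i$ of equal sign and use the strict
triangle inequalities.

Assume for now that the $|V_e|$, $e\in R$, are nonzero and distinct. Given a
cell $l$ and three disjoint groups $G$ of junctions, set
$y=\tau_GV/\max_G|V|$ on each group and $y=0$ on the rest of the cells
$0,\dots,l$. The condition $(By)_l=0$ becomes
\[
\sum_Gw_G\tau_G=0,\qquad w_G=\sum_{g\in G}B_{lg}V_g\Big/\max_G|V| .
\]
Solve it as above. As the next pair, take the junctions of largest $|V|$ in the
groups with $\tau_G=1$ and $\tau_G=-1$. If $l<L$, complete $y$ by
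$y^h_{l+1}=-\tilde y^h_{l+1}=y^v_{l+1}/2$ and by zero further right.

Let $R_l$ be the set of junctions of $R$ in the cells $0,\dots,l-1$. For
$l=0,\dots,L$ in turn, apply this step to the following groups.

(i) If $l<L$, use $\{h_l\}$, $\{\tilde h_l\}$, $\{v_{l+1}\}$. All $|w_G|$ equal
$1$, so the two selected junctions have equal signs of $B_{lg}V_g$.

(ii) If $0<l<L$, use next $R_l$, the pair selected in (i), and the third
junction of (i). The moduli $|w_G|$ are $\rho$, $1+\rho'$ and $1$. Here
$\rho=|V^v_l|/\max_{R_l}|V|\in(0,1]$, and $\rho'\in(0,1)$ is the ratio of the
two $|V_g|$ in the pair. The step is possible if $\rho\ne\rho'$.

(iii) If $l=L$, use $R_L$, $\{h_L\}$, $\{\tilde h_L\}$. The moduli are
$\rho,1,1$, so the step is possible.

This gives $L+(L-1)+1=2L$ pairs. Each $y$ lies in $E$, because it is
proportional to $V$ on the cells to the left of $l$. It satisfies (\ref{y1}) by
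construction. It satisfies (\ref{y2}) because each earlier pair lies within one
group or within a set where $y=0$.

In each cell the new entries of $V$, three for $l<L$ and two for $l=L$, are
constrained only by $(BV)_l=0$. Moreover $\rho$ depends only on earlier entries.
Small changes made from left to right therefore achieve nonzero distinct moduli
and $\rho\ne\rho'$. All inequalities used are strict, so the same pairs and a
common $b$ serve for all $V'$ near $V$. \eop

\prf{Proof of Theorem 1} Let $\kappa^j\neq0$ be supported on $\{e_j,f_j\}$, with
$\kappa^j\cdot V'=0$ and $\kappa^j_{e_j}V'_{e_j}>0$. By (\ref{y1}) and (\ref{y2}),
\begin{equation}
\kappa^j\cdot y^j=|\kappa^j|,\qquad \kappa^i\cdot y^j=0\quad(i<j).\label{tri}
\end{equation}
Hence the $\kappa^j$ and the rows $0,\dots,L$ of $B$, restricted to $R$, form a
$(3L+1)\times(3L+2)$ matrix of full rank. Its vector
$N(\kappa^1,\dots,\kappa^{2L})$ of signed maximal minors is a nonzero multiple
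of $V'$. Conversely, let each $\kappa^j$ range over a narrow open cone in its
coordinate plane, around its direction for $V'=V$. By continuity, $N$ is then a
nonzero multiple of a vector $V'\in E$ as close to $V$ as we wish, and
(\ref{tri}) holds for that $V'$.

We claim that integer vectors $\kappa^1,\kappa^2,\dots$ can be chosen
successively in these cones, each arbitrarily long, so that the entries of $N$
have greatest common divisor (gcd) $1$. The map $N$ is multilinear, and its
nonzero coefficients are minors of $B$ up to sign. Each column of $B$ has at
most one entry $1$ and one entry $-1$, so these minors are $\pm1$. Thus the
coefficients initially have gcd $1$.

Suppose this still holds after $\kappa^1,\dots,\kappa^{j-1}$ are fixed, and write
$N=\kappa^j_{e_j}N'+\kappa^j_{f_j}N''$. The coefficient arrays of $N'$ and $N''$
are linearly independent. Otherwise the ratio $N_{e_j}/N_{f_j}$ would not depend
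on $\kappa^j$, contrary to $\kappa^j\cdot N=0$. The matrix with these two
columns thus has Smith invariants $1$ and $J\ge1$. In suitable unimodular
coordinates $(a_1,a_2)$ for $\kappa^j$, the new gcd is $\gcd(a_1,Ja_2)$. Every
open cone contains integer points for which $|a_1|$ is an arbitrarily large
prime not dividing $Ja_2$. This proves the claim.

Take $n=\pm N$, with the sign that points along $V'$. Let $C_1$ bound
$\max_R|V'|/\min_R|V'|$ near $V$, and choose the lengths so that
\[
b\,|\kappa^1|>(1+C_1)L,\qquad |\kappa^{j+1}|>|\kappa^j|+L .
\]
The diameter of $R$ is $L+1$, so $\nu_j=\nu(\kappa^j)$ obeys
$|\kappa^j|\le\nu_j\le|\kappa^j|+L$ and increases strictly with $j$. The gcd of
the maximal minors is the index of the row lattice in
$\{\kappa\in\mathbb Z^R:\kappa\cdot n=0\}$. Every harmonic is therefore
$\sum_iz_i\kappa^i$, with integers $z_i$, plus a combination of rows of $B$.

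We show that
\begin{equation}
\kappa\cdot y^j\ne0,\quad\kappa\ne\pm\kappa^j\quad\Longrightarrow\quad
\nu(\kappa)>\nu_j .\label{gap}
\end{equation}
Let $i$ be the largest index with $z_i\ne0$. By (\ref{tri}), $i\ge j$. Let $r$ be
the sum of $|\kappa_g|$ over $g\ne e_i,f_i$. Evaluating $\kappa\cdot y^i$ with
(\ref{y1}) and (\ref{tri}) gives
\[
|\kappa|\ge|z_i|\,|\kappa^i|+br .
\]
If $i>j$, then $|\kappa|>|\kappa^j|+L\ge\nu_j$. Let $i=j$. If $r=0$, then
$\kappa=z_j\kappa^j$ with $|z_j|\ge2$. If $r>0$ and $\kappa$ is nonzero at both
$e_j$ and $f_j$, then $|\kappa|>|\kappa^j|$ and $D(\kappa)\ge D(\kappa^j)$. If
$\kappa$ vanishes at $e_j$ or $f_j$, then $\kappa\cdot n=0$ gives
$(1+C_1)r\ge|\kappa|\ge|\kappa^j|$, so $br>L$. In each case (\ref{gap}) follows.

By (\ref{tri}), the $y^j$ span a complement $E'$ of $n$, and the
$\kappa^j\cdot y$ are coordinates on it. Lemma~1, (\ref{env}) and (\ref{gap})
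yield
\[
\eps^{-\nu_j}\partial_{y^j}U=-c_{\kappa^j}|\kappa^j|\sin(\kappa^j\cdot y)+O(\eps).
\]
At $\eps=0$ choose each $\kappa^j\cdot y\in\{0,\pi\}$ so that
$c_{\kappa^j}\cos(\kappa^j\cdot y)<0$. The right sides vanish there and have an
invertible Jacobian, so this point continues to a critical point of $U$. In the
basis $y^j$ its Hessian has diagonal entries
$|c_{\kappa^j}|\,|\kappa^j|^2\eps^{\nu_j}[1+O(\eps)]$ and off-diagonal entries
$O(\eps^{\max(\nu_i,\nu_j)})$. After entry $(i,j)$ is divided by
$\eps^{(\nu_i+\nu_j)/2}$, the matrix tends to a positive diagonal one. The point
is thus a nondegenerate minimum, and $n$ is realizable. \eop

\prf{Proof of Theorem 2} Now $R$ is the support of (\ref{frac}) and $\dim E=3$.
Write $y=\sigma y^\sigma+\delta y^\delta$ on $E'$, where $y^\sigma=(1,1,-1,-1)$
and $y^\delta=(1,1,1,1)$ on $(h_M,\tilde h_M,h_0,\tilde h_0)$, with all other
entries zero.

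Since $n\equiv p\,y^\sigma$ modulo $q$, every harmonic has $\kappa\cdot y^\sigma$
divisible by $q$. If this number is nonzero, then $\nu(\kappa)\ge q$. Equality
requires $|\kappa|=q$ and $D=1$, so that $\kappa=\pm(p',p)$ on $(h_0,\tilde h_0)$
or on $(h_M,\tilde h_M)$. For these harmonics (\ref{ck}) gives $c_\kappa=c$.

If $\kappa\cdot y^\sigma=0$ but $\kappa\cdot y^\delta\ne0$, then $\kappa$
involves horizontal junctions at both edges, and $\nu(\kappa)\ge M+2$. Equality
holds only for $\pm(1,1)$ on $(h_0,h_M)$ or on $(\tilde h_0,\tilde h_M)$. Their
two coefficients add up to
\[
c'=\tfrac12(-1)^{M+1}\bL^{-M-1}\bigl(p^{-2M-4}+p'^{\,-2M-4}\bigr).
\]
With $\nu_*=\min(q,M+2)$, Eq.~(\ref{env}) gives, up to a constant,
\begin{equation}
U=\eps^q\,[2c\cos q\sigma\cos q\delta+O(\eps)]+\bar U(\delta),\qquad
\bar U=c'\eps^{M+2}\cos2\delta+O(\eps^{\nu_*+1}),\label{U2}
\end{equation}
where $\bar U$ is the average of $U$ over $\sigma$. Equations (\ref{red}) become
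\begin{equation}
\partial_\sigma U=2\eta(p'-p)d+O(\eps d),\qquad
\partial_\delta U=O(\eps d).\label{two}
\end{equation}

(a) Take any DB with these $n,\omega$. The product of (\ref{mean}) with
$y^\sigma$ is $(y^\sigma,F)=2\eta(p'-p)d$. Since $|F_e|\le1$ on $R$, we get
$d\le2$, so $a$ is small. On real $\ell^\infty$-valued functions (\ref{fast}) is
a global contraction, so $u$ is the solution constructed above. Hence
$(y^\sigma,F)=\partial_{y^\sigma}W+O(\eps a)$. By Lemma~1,
$|\partial_{y^\sigma}W|\le2qc\,\eps^q[1+O(\eps)]$ uniformly in real $\theta$.
Therefore $\alpha\le\alpha_c[1+O(\eps)]$.

(b) Put $\lambda=\alpha/\alpha_c\in[0,1-\Delta]$. The first equation
(\ref{two}) reads
\begin{equation}
\sin q\sigma\cos q\delta=\lambda\sgn(p-p')+O(\eps).\label{lock}
\end{equation}
The reflection $\varphi^v_l\to\varphi^v_{M+1-l}$,
$\varphi^h_l\to-\varphi^h_{M-l}$, $\tilde\varphi^h_l\to-\tilde\varphi^h_{M-l}$
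preserves (\ref{eom}), $n$ and $y^\sigma$, and reverses $y^\delta$. So the second
equation (\ref{two}) holds identically at $\delta=0$. There (\ref{lock}) has a
solution for small $\eps$.

(c) Outside the exceptional case, take $\delta_0=0$ if $q<M+2$ or $M$ is even.
Otherwise $M$ is odd and $q$ is even, and we take $\delta_0=\pi/2$. Then
$\sin q\delta_0=\sin2\delta_0=0$, and $c'\cos2\delta_0<0$ whenever $\nu_*=M+2$.
Divide the two equations (\ref{two}) by $\eps^q$ and $\eps^{\nu_*}$. At $\eps=0$
they have a solution with $\delta=\delta_0$ and
$\cos q\sigma\cos q\delta_0=-\sqrt{1-\lambda^2}$. Its Jacobian is diagonal and
positive, so it continues to small $\eps$, uniformly in $\lambda$. The diagonal
entries of the Hessian of $U$ are then at least a positive constant times
$\eps^q$, and the mixed entry is $O(\eps^{q+1})$. Since $d=O(\eps^q)$, Lemma~2
applies.

In the exceptional case $c'>0$. Put $\delta=\pi/2+\vartheta$. After shifting
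$\sigma$ by $\pi/q$ if necessary, the explicit terms of (\ref{U2}) are
\[
-2c\,\eps^q\cos q\sigma\sin q\vartheta-c'\eps^{M+2}\cos2\vartheta .
\]
Let first $q=M+2$. At $\sigma=0$ this function is strictly convex in $\vartheta$
on $[0,\pi/2q]$, and its $\vartheta$-derivative changes sign. At the zero of that
derivative, the second $\sigma$-derivative is positive and the mixed derivative
vanishes. So the limit of $\eps^{-q}U$ has a nondegenerate minimum.

For $q>M+2$ we need a better bound on the remainder at $\vartheta=0$. By
Lemma~1, the coefficient of $\eps^j$ in $W$ is a trigonometric polynomial of
degree at most $j$ in $\sigma$. Orders and degrees both add in products, so the
recursion for $x$ passes this property to $x$ and to $U$. Furthermore,
\[
U(\sigma,\delta)=U(\sigma+2\pi/q,\delta)=U(\sigma,-\delta)=U(\sigma+\pi,\delta+\pi).
\]
Thus $\bar U$ is even in $\vartheta$, and $U(\sigma,\pi/2)$ has the periods
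$2\pi/q$ and $\pi$. As $q$ is odd, its harmonics are multiples of $2q$, so it is
constant up to $O(\eps^{2q})$. Setting $\vartheta=\eps^{q-M-2}z$ in (\ref{U2}),
we obtain for bounded $z$
\[
U={\rm const}+\eps^{2q-M-2}\,[\,2c'z^2-2qc\,z\cos q\sigma+O(\eps)\,].
\]
The limit of the bracket has a nondegenerate minimum at $\sigma=0$, $z=qc/2c'$.

In both subcases the minimum continues to a solution of (\ref{two}) when
$d/\eps^{2q-M-2}$ is below a small constant. There the Hessian of $U$ in
$(\sigma,\delta)$ is at least a positive constant times $\eps^{2q-M-2}$, so
Lemma~2 applies again. \eop

Any finite number of the winding vectors constructed above are carried by
coexisting attractors at one pair $(\alpha,\gamma)$. To see this, fix a large
number $\Omega$. For each $n$ let $\omega$ range from one half to twice
$\Omega\,(n,\chi)/(n,n)$. The minima of $U$ found above depend continuously on
$\omega$, so one small $\alpha$ serves on all these compact intervals. By
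(\ref{ohm}) and continuity, $\gamma/\alpha$ takes the value $\Omega$ on each of
them.

The new states require weak damping. For $k=3$, Eq.~(\ref{ac}) gives
$\alpha_c=3\omega^{-7}/(64\eta\bL)$. This is about $0.04\,\omega^{-7}$ for the
sample of Ref.~\cite{binder}, which had $\eta=0.44$ and $\bL=2.7$. The damping
quoted there lies between $0.02$ and $0.1$, so the high-frequency threshold is
consistent with the absence of $k=3$ from those data. Theorem~1 gives no useful
lower bound on the admissible damping or on the basins of attraction. It also
does not assert that every integer vector in $\mathcal C$ is realizable.

In summary, for every anisotropy and inductance, the voltage profiles of
attracting DBs are dense, up to scale, in the cone defined by Kirchhoff's law
and positive power input, and no DB lies outside this cone. The states with
voltage sharing $1:(k-1)$ exist and attract for every $k\ge3$, as do their
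analogues of every width and every other unequal rational ratio. At high
frequency their range of existence ends at the damping (\ref{ac}).

\end{document}
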